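\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}

\title{Tschirnhausen bundles of sextic covers of $\PP^1$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frengley and Vemulapalli determined the vector bundles $\pi_*\cO_C$ attached to
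degree $6$ covers $\pi\colon C\to\PP^1$. We give a short, self-contained proof of
their theorem that needs no computer calculation. The constraints come from linear
algebra in the function field and one map of line bundles. The covers are obtained
by extracting square roots and cube roots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi\colon C\to\PP^1$ be a morphism of degree $d$ from a smooth irreducible
complex projective curve. There are unique integers $1\le e_1\le\dots\le e_{d-1}$ with
\[
  \pi_*\cO_C\cong\cO\oplus\cO(-e_1)\oplus\dots\oplus\cO(-e_{d-1}),
\]
where $\cO=\cO_{\PP^1}$. They are the \emph{scrollar invariants} of $\pi$, and
$\bigoplus_i\cO(e_i)$ is its \emph{Tschirnhausen bundle}.

\begin{question}[Tschirnhausen realization problem]
For given $d$, what are the possible values of $\vec e=(e_1,\dots,e_{d-1})$?
\end{question}

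Frengley and Vemulapalli \cite{FV6} settled the case $d=6$. Their answer involves two
sets of integer quintuples $1\le e_1\le\dots\le e_5$:
\begin{align*}
 \cP_2&=\{\vec e : e_5\le e_1+e_4,\ \ e_5\le e_2+e_3,\ \ e_3\le e_1+e_2,\ \ e_4\le 2e_2\},\\
 \cP_3&=\{\vec e : e_5\le e_1+e_4,\ \ e_5\le e_2+e_3,\ \ e_2\le 2e_1,\ \ e_4\le e_1+e_3\}.
\end{align*}

\begin{defn}\label{def:Q}
A partition $\{i,j\}\sqcup\{k,\ell\}$ of $\{2,3,4,5\}$ is \emph{admissible} for
$\vec e\in\cP_2$ if
\[
 e_i\le e_j\le e_i+e_1,\qquad e_k\le e_\ell\le e_k+e_1,\qquad
 e_i+e_j\le e_k+e_\ell\le 2e_i+2e_j-e_1 .
\]
The set $\cQ$ consists of the $\vec e\in\cP_2\setminus\cP_3$ for which some partition
is admissible.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{FV6}}]\label{thm:main}
The set of scrollar invariants of smooth irreducible sextic covers of $\PP^1$ is
exactly $\cQ\cup\cP_3$.
\end{theorem}

We give a new proof, which is the combination of Theorems~\ref{thm:nec},
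\ref{thm:P3} and~\ref{thm:Q} below. It also recovers the finer statements of
\cite{FV6} on how the covers may be chosen to factor. Beyond standard facts about
curves, no result from the literature is assumed.

\subsection{Constraints on scrollar invariants}
The partitions in Definition~\ref{def:Q} can be replaced by one inequality. We show in
Lemma~\ref{lem:Q} that $\cQ$ is the part of $\cP_2\setminus\cP_3$ where
\begin{equation}\label{eq:star}
  e_1+e_4+e_5\le 2e_2+2e_3. \tag{$*$}
\end{equation}

\subsection{Main ideas of the proof of Theorem~\ref{thm:main}}
Two case distinctions remove the two hard steps of the original proof.

For necessity, we compare $e_4$ with $e_1+e_3$. A cover with $\vec e\notin\cP_3$
factors through a double cover $X\to\PP^1$. If $e_4\le e_1+e_3$, then \eqref{eq:star}
follows from the other inequalities. If $e_4>e_1+e_3$, then the first four summands of
$\pi_*\cO_C$ form an $\cO_X$-module, and \eqref{eq:star} compares the degrees of two
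line bundles on $X$. This replaces the semistability estimate and the analysis of
nonsplit extensions in \cite[Lemmas 2.5, 2.7 and 2.8]{FV6}.

For existence, we compare $e_5$ with $2e_1$. If $e_5\le 2e_1$, an explicit equation
$z^6=f(t)$ realizes $\vec e$. If $e_5>2e_1$ and $\vec e\in\cP_3$, we take a double
cover of a trigonal curve $X$. The class of the required branch divisor then has
degree more than $2g_X$, so it is basepoint-free. In \cite[Section 3.1]{FV6},
basepoint-freeness is deduced from Larson's dimension formulas for splitting loci and
a linear program solved by computer. Neither is needed here. Finally, $e_5>2e_1$ holds
throughout $\cQ$, and the same degree criterion lets us use cyclic triple covers of
hyperelliptic curves there.

\subsection{Future directions}
Every cover built here has a proper intermediate cover. Our argument therefore does not
address the conjectural description of the scrollar invariants of primitive sextic
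covers in \cite[Conjecture 1.3]{VV}.

\subsection{History}
The realization problem was solved in degree $3$ by Maroni \cite{maroni}, in degree $4$
by Kato--Ohbuchi \cite{KO} and Vakil--Vemulapalli \cite{VV}, and in degrees $5$ and $6$
by Frengley--Vemulapalli \cite{FV5,FV6}.

Several ingredients below come from \cite{FV6}: the use of the two kinds of towers, the
way of finding a quadratic subfield (Lemma 2.4 there), and the multiplication map
responsible for \eqref{eq:star} (proof of Proposition 2.3 there). The divisors in our
Section~\ref{sec:Q} are a small variation on those of \cite[Section 4.3]{FV6}.

We reprove four other known results. Proposition~\ref{prop:field} is a case of
Vemulapalli's bounds \cite{Vem}. The pairing argument in its proof appears in
\cite[Section 2]{VV} and, for number fields, in \cite{BSTTTZ}. Lemma~\ref{lem:root} is
the standard description of a cyclic cover \cite[Section 3]{EV}.
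Proposition~\ref{prop:trig} follows from the work of Larson \cite{Larson}, who also uses
the subdivisors that appear in Lemma~\ref{lem:edge}. Lemma~\ref{lem:hyp} is classical;
compare \cite[Proposition 4.6]{FV6}.

\subsection{Conventions}\label{sec:conv}
Curves are smooth, projective and irreducible over $\CC$, and a cover is a finite
morphism of curves. A \emph{reduced} divisor is a possibly empty sum of distinct points.
We use Bertini's theorem in the following form.
\begin{enumerate}
\item[(B)] On a curve of genus $g$, a divisor of degree at least $2g$ is
basepoint-free. It is therefore linearly equivalent to a reduced divisor avoiding any
given finite set.
\end{enumerate}

Let $\tau\colon X\to\PP^1$ be a cover with scrollar invariants $(e_1,\dots,e_{d-1})$,
fiber class $H$ and ramification divisor $R$. A divisor $D$ on $X$ has \emph{type}
$(a_1,\dots,a_d)$ if $a_1\le\dots\le a_d$ and $\tau_*\cO_X(D)\cong\bigoplus_i\cO(-a_i)$.
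With this choice of sign, the zero divisor has type $(0,e_1,\dots,e_{d-1})$. Types obey
four rules.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\deg D=\sum e_i-\sum a_i$, and $g_X=\sum e_i-d+1$.
\item\label{T2} $D+nH$ has type $(a_1-n,\dots,a_d-n)$. Hence $a_1$ is the least $n$
with $h^0(D+nH)\ne0$.
\item\label{T3} $R-D$ has type $(-a_d,\dots,-a_1)$.
\item\label{T4} If $D'\ge D$ has type $(a_1',\dots,a_d')$, then $a_i'\le a_i$ for all $i$.
\end{enumerate}
The first three are Riemann--Roch, the projection formula, and duality for $\tau$. For
\ref{T4}, if $a_i'>a_i$ then the inclusion $\tau_*\cO_X(D)\subseteq\tau_*\cO_X(D')$ would
send the first $i$ summands into the first $i-1$, which is impossible.

\section{Constraints on the Tschirnhausen bundle}\label{sec:nec}

Fix a sextic cover $\pi\colon C\to\PP^1$ with scrollar invariants $\vec e$. This section
proves the first half of Theorem~\ref{thm:main}.

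\begin{theorem}\label{thm:nec}
The quintuple $\vec e$ lies in $\cQ\cup\cP_3$.
\end{theorem}

Let $k\subset K$ be the function fields of $\PP^1$ and $C$. Choose a splitting of
$\cA=\pi_*\cO_C$, put
\[
  \cA_i=\cO\oplus\cO(-e_1)\oplus\dots\oplus\cO(-e_i),
\]
and let $V_i\subseteq K$ be the generic fiber of $\cA_i$. Then $1\in V_i$ and
$\dim_kV_i=i+1$. Also $\cA_i=\cA\cap V_i$, because $\cA_i$ is a direct summand. Write
$V_iV_j$ for the $k$-span of the products. A map
$\cO(-e_a)\otimes\cO(-e_b)\to\cO(-e_c)$ is zero when $e_a+e_b<e_c$, so
\begin{equation}\label{eq:mult}
  e_i+e_j<e_n\quad\Longrightarrow\quad V_iV_j\subseteq V_{n-1}.
\end{equation}
This implication accounts for every constraint other than \eqref{eq:star}.

\begin{proposition}\label{prop:field}
If $\vec e\notin\cP_3$, then $V_1$ is a quadratic field extension of $k$ and
$\vec e\in\cP_2$.
\end{proposition}

\begin{proof}
Since $K$ is a field, the multiplication pairing $K\times K\to K/V_4\cong k$ is
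nondegenerate. For $i=1,2$ the dimensions of $V_i$ and $V_{5-i}$ add up to $7$, so these
spaces are not orthogonal. By \eqref{eq:mult}, $e_5\le e_1+e_4$ and $e_5\le e_2+e_3$.

As $\vec e\notin\cP_3$, it follows that $e_2>2e_1$ or $e_4>e_1+e_3$. By \eqref{eq:mult},
one of $V_1$, $V_3$ is then a vector space over the field $F=k[V_1]$. Thus $[F:k]$
divides $4$. It also divides $6$, so $F=V_1$.

The space $V_2$ has odd dimension over $k$, so it is not stable under $F$. By
\eqref{eq:mult}, $e_3\le e_1+e_2$. Now take $v\in V_2\setminus F$. Since $[K:F]=3$, the
elements $1,v,v^2$ are linearly independent over $F$. So $V_2V_2$ contains the
five-dimensional space $F+Fv+kv^2$ and cannot lie in $V_3$. By \eqref{eq:mult},
$e_4\le 2e_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}
The next lemma is purely numerical.

\begin{lemma}\label{lem:Q}
Let $\vec e$ be any point of $\cP_2\setminus\cP_3$.
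\begin{enumerate}[label=(\alph*)]
\item If $e_4\le e_1+e_3$, then \eqref{eq:star} holds.
\item We have $\vec e\in\cQ$ if and only if \eqref{eq:star} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\vec e\notin\cP_3$ forces $2e_1<e_2$, so
\[
 e_1+e_4+e_5\le e_1+(e_1+e_3)+(e_2+e_3)<2e_2+2e_3.
\]

(b) For $(i,j,k,\ell)=(2,3,4,5)$, the last inequality in Definition~\ref{def:Q} is
\eqref{eq:star}, and the others hold on all of $\cP_2$. So \eqref{eq:star} implies
$\vec e\in\cQ$. Conversely, let $\vec e\in\cQ$. By (a) we may assume $e_4>e_1+e_3$. An
admissible partition then cannot pair an index in $\{2,3\}$ with one in $\{4,5\}$. Since
$e_2+e_3<e_4+e_5$, it has $\{i,j\}=\{2,3\}$, and \eqref{eq:star} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose $\vec e\notin\cP_3$. By Proposition~\ref{prop:field} and Lemma~\ref{lem:Q}, we
only need to prove \eqref{eq:star} when $e_4>e_1+e_3$. In that case \eqref{eq:mult} makes
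$V_3$ a vector space over the quadratic field $F=V_1$, say $V_3=F+Fv$.

The sheaf $\cA_1=\cA\cap F$ is the integral closure of $\cO$ in $F$. So
$\cA_1=\tau_*\cO_X$ for a double cover $\tau\colon X\to\PP^1$ with scrollar invariant
$e_1$, and $\cA_3=\cA\cap V_3$ is an $\cA_1$-module. The $\cA_1$-modules $\cA_3/\cA_1$ and
$\cA/\cA_3$ are locally free of rank $2$ over $\cO$. Hence
\[
  \cA_3/\cA_1\cong\tau_*\cO_X(L),\qquad \cA/\cA_3\cong\tau_*\cO_X(M)
\]
for divisors $L$ and $M$ on $X$ of types $(e_2,e_3)$ and $(e_4,e_5)$.

Multiplication $\cA_3\times\cA_3\to\cA/\cA_3$ is $\cA_1$-bilinear and vanishes when
either argument lies in $\cA_1$. It therefore induces a map $\cO_X(2L)\to\cO_X(M)$. This
map is nonzero, because $v$ has degree $3$ over $F$ and so $v^2\notin V_3$. Thus
$2\deg L\le\deg M$. By \ref{T1} this reads $2(e_1-e_2-e_3)\le e_1-e_4-e_5$, which is
\eqref{eq:star}.
\end{proof}

\section{Double covers of triple covers}\label{sec:P3}

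We next realize the points of $\cP_3$.

\begin{theorem}\label{thm:P3}
For each $\vec e\in\cP_3$ there are covers $C\to X\to\PP^1$, of degrees $2$ and $3$
respectively, whose composite has scrollar invariants $\vec e$.
\end{theorem}

When $e_5\le2e_1$ we extract a single sixth root. Otherwise we extract a cube root and
then a square root. One lemma computes the pushforward in each case.

\begin{lemma}\label{lem:root}
Let $s$ be a nonzero rational function on a curve $Y$, let $n\ge2$, and put
$D_j=\lfloor\frac jn\divi(s)\rfloor$, rounding down each coefficient. Suppose
$\deg D_j<0$ for $0<j<n$. Then $z^n=s$ defines a cyclic cover $\gamma\colon C\to Y$ of
degree $n$ with $\gamma_*\cO_C\cong\bigoplus_{j=0}^{n-1}\cO_Y(D_j)$.
\end{lemma}

\begin{proof}
Let $C$ be the normalization of $Y$ in $\CC(Y)[z]/(z^n-s)$. It is smooth and projective,
but a priori may be disconnected. The $n$th roots of unity act by scaling $z$, and split
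$\gamma_*\cO_C$ into eigensheaves. The $j$th of these consists of the integral elements
$hz^j$ with $h\in\CC(Y)$. Such an element is integral at $p\in Y$ exactly when its $n$th
power $h^ns^j$ is regular at $p$, that is, when
$\ord_ph+\lfloor\frac jn\ord_ps\rfloor\ge0$. So the $j$th eigensheaf is $\cO_Y(D_j)$. The
hypothesis on degrees gives $h^0(\cO_C)=1$, so $C$ is irreducible.
\end{proof}

\begin{coro}\label{cor:root}
Let $L$, $M$, $N$ be divisors of negative degree on a curve $Y$.
\begin{enumerate}[label=(\alph*)]
\item If $-2N\sim B$ with $B$ reduced, there is a double cover $\gamma\colon C\to Y$ with
$\gamma_*\cO_C\cong\cO_Y\oplus\cO_Y(N)$.
\item If $M-2L\sim A$ and $L-2M\sim B$ with $A$, $B$ reduced and disjoint, there is a
triple cover $\gamma\colon C\to Y$ with
$\gamma_*\cO_C\cong\cO_Y\oplus\cO_Y(L)\oplus\cO_Y(M)$.
\end{enumerate}
\end{coro}

\begin{proof}
For (a), take $n=2$ and $\divi(s)=2N+B$, so that $D_1=N$. For (b), the divisor $3L+2A+B$
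is principal. Take it to be $\divi(s)$, with $n=3$. Then $D_1=L$ and $D_2=2L+A\sim M$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Any integers $1\le e_1\le\dots\le e_5\le 2e_1$ are the scrollar invariants of a cyclic
sextic cover of $\PP^1$.
\end{lemma}

\begin{proof}
We have the identity
\[
 \frac16
 \begin{pmatrix}1&2&3&4&5\\2&4&0&2&4\\3&0&3&0&3\\4&2&0&4&2\\5&4&3&2&1\end{pmatrix}
 \begin{pmatrix}n_1\\n_2\\n_3\\n_4\\n_5\end{pmatrix}
 =\begin{pmatrix}e_4\\e_3\\e_1\\e_2\\e_5\end{pmatrix},
 \qquad\text{where}\qquad
 \begin{pmatrix}n_1\\n_2\\n_3\\n_4\\n_5\end{pmatrix}
 =\begin{pmatrix}e_1+e_2-e_4\\e_3+e_5-e_1-e_2\\e_4+e_5-e_2-e_3\\
                 e_2+e_4-e_1-e_3\\e_1+e_3-e_5\end{pmatrix}.
\]
The ordering of the $e_i$ gives $n_2,n_3,n_4\ge0$, and $e_5\le2e_1$ gives $n_1,n_5\ge0$.
Choose squarefree, pairwise coprime polynomials $f_i\in\CC[t]$ of degrees $n_i$, and
consider
\[
  z^6=s=f_1f_2^2f_3^3f_4^4f_5^5 .
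\]
By the first row of the identity, $\ord_\infty s=-6e_4$ is divisible by $6$. In the
notation of Lemma~\ref{lem:root}, $-\deg D_j$ is the sum of the fractional parts of the
coefficients of $\frac j6\divi(s)$. This sum is $\sum_i\{ij/6\}\,n_i$, which is the $j$th
row of the identity. So $D_1,\dots,D_5$ have degrees $-e_4,-e_3,-e_1,-e_2,-e_5$, and
Lemma~\ref{lem:root} gives the cover.
\end{proof}

For $e_5>2e_1$ we need one more input, which is proved in Section~\ref{sec:trig}.

\begin{proposition}\label{prop:trig}
Let $\vec e\in\cP_3$. Every triple cover $X\to\PP^1$ with scrollar invariants $(e_1,e_2)$
carries a divisor of type $(e_3,e_4,e_5)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:P3}]
If $e_5\le2e_1$, take $C$ from Lemma~\ref{lem:cyclic} and let $X$ be its quotient by
$z\mapsto-z$.

Suppose $e_5>2e_1$. Both $2e_1-e_2$ and $2e_2-e_1$ are nonnegative, so
Corollary~\ref{cor:root}(b) applies to divisors of degrees $-e_1$ and $-e_2$ on $\PP^1$.
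It gives a triple cover $X\to\PP^1$ with scrollar invariants $(e_1,e_2)$ and genus
$g_X=e_1+e_2-2$. By Proposition~\ref{prop:trig}, there is a divisor $N$ on $X$ of type
$(e_3,e_4,e_5)$. Since $e_3+e_4\ge2e_2$ and $e_5>2e_1$, rule \ref{T1} gives
\[
  -\deg N=e_3+e_4+e_5-e_1-e_2>e_1+e_2>g_X .
\]
By (B), $-2N$ is linearly equivalent to a reduced divisor. Corollary~\ref{cor:root}(a)
now gives a double cover $\gamma\colon C\to X$ with
$\gamma_*\cO_C\cong\cO_X\oplus\cO_X(N)$. Pushing forward to $\PP^1$ shows that the
composite has scrollar invariants $\vec e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trig}}\label{sec:trig}
Let $G$ be the set of pairs $(a_2-a_1,\,a_3-a_2)$, as $(a_1,a_2,a_3)$ runs over the types
of divisors on $X$. We show that $G$ is closed downwards and then exhibit enough large
elements.

\begin{lemma}\label{lem:down}
If $(x,y)\in G$, then $(x',y')\in G$ for all integers $0\le x'\le x$ and $0\le y'\le y$.
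\end{lemma}

\begin{proof}
By \ref{T3}, $G$ is stable under exchanging the coordinates, so it is enough to lower a
positive $x$ by one. Let $D$ have type $(a_1,a_2,a_3)$ with $a_1<a_2$. Then
$h^0(D+a_1H)=1$, so $h^0(D-P+a_1H)=0$ for a general point $P$. By \ref{T2}, passing from
$D$ to $D-P$ increases the first entry of the type. No entry decreases, by \ref{T4}, and
the sum increases by one, by \ref{T1}. Hence $D-P$ has type $(a_1+1,a_2,a_3)$.
\end{proof}

\begin{lemma}\label{lem:edge}
We have $(j,e_2-j)\in G$ for every integer $j$ with $e_2-e_1\le j\le e_1$.
\end{lemma}

\begin{proof}
By \ref{T2} and \ref{T3}, the divisor $R-e_2H$ has type $(0,e_2-e_1,e_2)$. It is
therefore linearly equivalent to an effective divisor $\Delta$, of degree $2e_1-e_2$ by
\ref{T1}. Choose $0\le D\le\Delta$ of degree $e_1-j$. By \ref{T4}, the type of $D$ lies
entrywise between $(0,e_2-e_1,e_2)$ and $(0,e_1,e_2)$. By \ref{T1} it is $(0,j,e_2)$.
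\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trig}]
Put $x=e_4-e_3$ and $y=e_5-e_4$. By \ref{T2} it suffices to show that $(x,y)\in G$. The
inequalities defining $\cP_3$ say that $x$, $y$ and $e_2-e_1$ are at most $e_1$, and that
$x+y\le e_2$. So $j=\max(x,e_2-e_1)$ lies in the range of Lemma~\ref{lem:edge}, and
\[
  x\le j,\qquad y\le\min(e_2-x,\,e_1)=e_2-j .
\]
Lemma~\ref{lem:down} now gives $(x,y)\in G$.
\end{proof}

\section{Triple covers of double covers}\label{sec:Q}

It remains to realize the points of $\cQ$.

\begin{theorem}\label{thm:Q}
For each $\vec e\in\cQ$ there are covers $C\to X\to\PP^1$, of degrees $3$ and $2$
respectively, whose composite has scrollar invariants $\vec e$.
\end{theorem}

Let $\tau\colon X\to\PP^1$ be any double cover with $2e_1$ branch points, and let $\iota$
be its involution. It has scrollar invariant $e_1$ and genus $g_X=e_1-1$. We will find
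divisors $L$ and $M$ on $X$, of types $(e_2,e_3)$ and $(e_4,e_5)$, to which
Corollary~\ref{cor:root}(b) applies.

\subsection{Line bundles on hyperelliptic curves}

\begin{lemma}\label{lem:hyp}
Let $D$ be an effective divisor on $X$ of degree $\delta\le e_1$ that contains no fiber
$\tau^*p$. Then $D$ has type $(0,e_1-\delta)$.
\end{lemma}

\begin{proof}
By \ref{T1} and \ref{T2}, we must show that $h^0(D-H)=0$. Suppose $D\sim H+D'$ with $D'$
effective. Then $D+\iota D'\sim(\delta-1)H$. Since $\delta-1<e_1$, every section of
$\cO_X((\delta-1)H)$ is pulled back from $\PP^1$. So $D$ is contained in a sum of
$\delta-1$ fibers. Because $D$ contains no whole fiber, each term of this sum accounts for
at most one point of $D$, counted with multiplicity. This contradicts $\deg D=\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}
Put
\[
  \delta=e_1+e_2-e_3,\qquad \delta'=e_1+e_4-e_5,\qquad n=2e_2-e_4 .
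\]
Since $\vec e\in\cP_2$, we have $0\le\delta,\delta'\le e_1$ and $n\ge0$. Inequality
\eqref{eq:star} holds by Lemma~\ref{lem:Q}, and it says exactly that
$2(\delta-n)\le\delta'$. So if $w=\min(\delta,n)$ and $r=\delta-w$, then
$0\le2r\le\delta'$.

Let $W$ be a sum of $w$ distinct ramification points of $\tau$, and let $P$ be an
unramified point. Let $E$ be a sum of $\delta'-2r$ points whose images in $\PP^1$ are
distinct from each other and from $\tau(P)$. The divisors $W+rP$ and $E+2rP$ have degrees
$\delta$ and $\delta'$ and contain no fiber. By Lemma~\ref{lem:hyp} and \ref{T2},
\[
  L=W+rP-e_2H\qquad\text{and}\qquad M=E+2rP-e_4H
\]
have types $(e_2,e_3)$ and $(e_4,e_5)$. Their degrees $e_1-e_2-e_3$ and $e_1-e_4-e_5$ are
negative.

Since $2W\sim wH$, we have $M-2L\sim E+(n-w)H$. Adding $n-w\ge0$ general fibers to $E$
thus gives a reduced divisor $A\sim M-2L$.

Since $\vec e\in\cP_2\setminus\cP_3$, we have $e_2>2e_1$ or $e_4>e_1+e_3$. In both cases
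$e_5>2e_1$, and so
\[
  \deg(L-2M)=(2e_4-e_2-e_3)+2e_5-e_1>3e_1>2g_X .
\]
By (B) there is a reduced divisor $B\sim L-2M$ disjoint from $A$.

Corollary~\ref{cor:root}(b) now gives a triple cover $\gamma\colon C\to X$ with
$\gamma_*\cO_C\cong\cO_X\oplus\cO_X(L)\oplus\cO_X(M)$. The composite $\tau\circ\gamma$ has
scrollar invariants $\vec e$. This proves Theorem~\ref{thm:Q}, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
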